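\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F_2}
\newcommand{\GO}{\mathrm{G/O}}

\begin{document}
\title{Real structures on minimal flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We classify up to deformation the real structures on flag bundles over curves of positive genus, the fibre being any rational homogeneous manifold with $b_2=1$. The deformation class is determined by the topology of the involution together with the isomorphism classes of the real fibres without real points. This extends theorems of Welschinger, in which the fibre is a projective space. The condition on the fibres is often automatic, but it cannot be omitted: the Lagrangian Grassmannian $LG(3,6)$ carries two non-isomorphic real structures which are conjugate by a diffeomorphism.

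\section*{Introduction}

A {\it real structure} on a compact complex manifold $X$ is an antiholomorphic involution $c_X$, and its fixed points form the {\it real part} $\R X$. A class of real manifolds is {\it quasi-simple} \cite{DK} when, inside a complex deformation class, the topology of $c_X$ determines the real deformation class. Welschinger proved this property for minimal ruled surfaces \cite{W1}, and then for bundles of projective spaces over a curve \cite{W2}. It fails for some surfaces of general type \cite{KK}; see \cite{Kh} for a survey. Our aim is to replace the projective space by an arbitrary rational homogeneous manifold $F$ with $b_2(F)=1$. Thus $F$ may be a quadric, an ordinary, orthogonal or symplectic Grassmannian, or of exceptional type.

Let $G$ be the identity component of ${\rm Aut}(F)$. An {\it $F$-bundle} is a manifold $X=E\times_GF$, where $E$ is a holomorphic principal $G$-bundle over a compact connected curve $B$ of genus $g\geq1$. A real structure on $X$ covers a real structure $c_B$ on $B$. We call the components of $\R B$ {\it ovals}. The fibres over the points of an oval are isomorphic real manifolds, and an equivariant homeomorphism between real $F$-bundles induces a bijection between their ovals (lemma \ref{fibred}).

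The {\it type} of $(X,c_X)$, defined in \S\ref{sectype}, is a finite list of data: the topological type of $(B,c_B)$, a symmetry of the Dynkin diagram, a degree, and for each oval a real form of $F$ with a component of its automorphism group. The types which satisfy one congruence are called {\it allowable}.

A {\it real deformation} is a proper holomorphic submersion $Y\to\Delta$ onto the disk, with a real structure on $Y$ covering the complex conjugation. As in \cite{Kh}, we require the fibres to be K\"ahler. Being isomorphic to real fibres of one real deformation generates an equivalence relation, whose classes are the {\it deformation classes}.

\begin{theo}\label{main}
Let $F$ be a rational homogeneous manifold with $b_2(F)=1$. For two real $F$-bundles, the following conditions are equivalent.
\begin{enumerate}
\item They are in the same deformation class.
\item They have the same type.
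\item There is an equivariant homeomorphism between them, preserving the orientation and the first Chern class, such that corresponding real fibres without real points are isomorphic.
\end{enumerate}
Every allowable type is realized. The condition on the fibres in 3 is automatic if $F$ is a projective space, a quadric, a Grassmannian $Gr(k,n)$ with $n\neq2k$, or if $\dim F\leq8$ and $F\neq LG(3,6)$.
\end{theo}

For every $F$, the condition on the fibres is void when $\R X\to\R B$ is onto. Whenever it is void or automatic, the K\"ahler assumption on deformations is not needed. For $F=\C P^1$ one recovers the classification of \cite{W1}. The role of the orientation and of the Chern class is explained in remark \ref{sign}.

One would expect the condition on the fibres to be always automatic, so that all real $F$-bundles would be quasi-simple. This is false, already in the first case left open by theorem \ref{main}.

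\begin{theo}\label{lg}
Let $\sigma$ and $\sigma'$ be the real structures of $F=LG(3,6)$ attached to the real forms $Sp(3)$ and $Sp(2,1)$. They are conjugate by a diffeomorphism of $F$ which acts trivially on cohomology. Hence, for every real curve $B$ of positive genus with real points, $(B\times F,c_B\times\sigma)$ and $(B\times F,c_B\times\sigma')$ are equivariantly diffeomorphic but not in the same deformation class.
\end{theo}

We do not determine all the manifolds $F$ for which this happens. We also leave aside the submersions with fibre $F$ whose monodromy in ${\rm Aut}(F)/G$ is non-trivial; these do not exist when ${\rm Aut}(F)$ is connected.

The first section defines the type and compares it with deformations. It is close to the classification of real principal bundles by Biswas, Garc\'{\i}a-Prada and Hurtubise \cite{BGH}, from which come the invariants attached to the ovals and the use of invariant connections. The new point in theorem \ref{main} is that the type can be read from the topology of the total space. This is proved in the second section. The third section proves theorem \ref{lg} by surgery theory.

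\section{Construction and deformation of real flag bundles}

\subsection{Real structures on the fibre}\label{secfibre}

The group $G$ is simple and adjoint, and $F=G/P$, where $P$ is attached to a vertex $k$ of the Dynkin diagram, numbered as in Bourbaki. Since $G$ is the whole identity component of ${\rm Aut}(F)$, the pairs $(B_n,n)$, $(C_n,1)$ and $(G_2,1)$ do not occur. In type $D_n$ we may assume $k\neq n-1$, and $k\leq2$ if $n=4$.

Let $\Gamma$ be the group of symmetries of the diagram which fix $k$, and let $\sigma_0$ be the split real structure. The holomorphic and antiholomorphic automorphisms of $F$ form the group $G\rtimes(\Gamma\times\langle\sigma_0\rangle)$, see \cite{De}. The group $\Gamma$ is non-trivial only for $(A_{2k-1},k\geq2)$, $(D_n,k\leq n-2)$, $(E_6,2)$ and $(E_6,4)$. It then has order two, except for $(D_4,2)$ where it is $S_3$. Every real structure of $F$ lies in a coset $G\sigma_\gamma$, where $\sigma_\gamma=\gamma\sigma_0$ with $\gamma\in\Gamma$ and $\gamma^2=1$.

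Let $Z=\pi_1(G)$. It is the quotient of the coweight lattice by the coroot lattice, and also the centre of the universal cover $\widetilde G$. The fundamental weights define characters $\omega_i:Z\to\Q/\Z$. In type $D_n$, we denote by $v$ the generator of $\pi_1(SO(2n))\subset Z$. We put
$$Z^\gamma=\ker(1-\gamma),\qquad Z_\gamma=Z/(1-\gamma)Z.$$
If $\gamma\neq1$, both groups have order at most two.

Let $H=H^*(F;\Z)$, with its basis of Schubert classes $S_w$ and its ample generator $h\in H^2$. The group $\Gamma$ permutes the classes $S_w$ faithfully. The elements of $G\sigma_\gamma$ act on $Z$ by $-\gamma$, and on $H^{2j}$ by $(-1)^j\gamma$.

Let $\Sigma$ be a closed connected surface with a double cover $\widetilde\Sigma$, possibly trivial. We call {\it twisted bundle} over $\Sigma$ a bundle with fibre $F$ and group $G\rtimes\langle\sigma_\gamma\rangle$ which induces this double cover. By obstruction theory, twisted bundles are classified by $H^2(\Sigma;Z)$, with coefficients twisted by $-\gamma$. Each of them is isomorphic to a bundle $X_\lambda$, obtained from $(\widetilde\Sigma\times F)/\sigma_\gamma$ by regluing along the boundary of a small disk with a coweight $\lambda:S^1\to G$.

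For a real structure $\sigma\in G\sigma_\gamma$, let $t(\sigma)\in Z_\gamma$ be the class of the twisted bundle $(S^2\times F)/(-1\times\sigma)$ over $\R P^2$. This is the Tits class of $\sigma$: for a vertex $i$ fixed by $\gamma$, the $i$-th fundamental representation is real if $\omega_i(t(\sigma))=0$, and quaternionic otherwise.

\begin{lemma}\label{cartan}
Let $G^\sigma\subset G$ be the centralizer of a real structure $\sigma\in G\sigma_\gamma$. The map $a\mapsto\tilde a^{-1}\sigma(\tilde a)$, where $\tilde a\in\widetilde G$ lifts $a$, embeds $\pi_0(G^\sigma)$ into $Z^\gamma/(1+\gamma)Z$. The image of $\pi_1(G^\sigma)$ in $Z$ is $\ker(1+\gamma)$.
\end{lemma}

\begin{proof}
Both statements follow from Cartan's theorem that $\widetilde G^\sigma$ is connected.
\end{proof}

\begin{lemma}\label{forms}
Let $\sigma,\sigma'\in G\sigma_\gamma$ be real structures.
\begin{enumerate}
\item Suppose that $t(\sigma')\in\Gamma t(\sigma)$ if $\gamma=1$, and that $t(\sigma')=t(\sigma)$ if $\gamma\neq1$. If the real parts are non-empty and have the same total Betti number modulo $2$, then $\sigma$ and $\sigma'$ are isomorphic. The same holds if both real parts are empty and $F$ is in the list which ends theorem \ref{main}.
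\item If $\sigma$ and $\sigma'$ are isomorphic, they are conjugate under $G$, except possibly in type $D_n$ with $n$ even and $\gamma=1$. In that case they are conjugate under $G$ as soon as $t(\sigma)=t(\sigma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the tables of real forms, see \cite{OV}, \cite{AT}. The real part is non-empty exactly when the vertex $k$ of the Satake diagram is white. Its total Betti number $b$ is then the number of its Bruhat cells \cite{DKV}, that is, the cardinality of the orbit of $\omega_k$ under the restricted Weyl group.

1. In type $A$, the class $t$ separates the split form from the quaternionic one, and $SU(k,k)$ is the only form with $\gamma\neq1$ and real points. It also separates $Sp(2n,\R)$ from the forms $Sp(p,q)$, and $\omega_1(t)$ separates $SO^*(2n)$ from the forms $SO(p,q)$, up to triality for $(D_4,2)$. For $SO(p,q)$ and $Sp(p,q)$ with $q\leq p$, we have $b=2^k\binom qk$ and $b=2^{k/2}\binom q{k/2}$ respectively, which determines $q$. For an exceptional group, at most two forms with real points share the same $\gamma$ and $t$. One of them is then quasi-split and has the larger $b$.

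Projective spaces, Grassmannians $Gr(k,n)$ with $n\neq2k$ and odd-dimensional quadrics have at most one form without real points. An even-dimensional quadric has two, $SO(2n)$ and $SO^*(2n)$, which are separated by $t$. Apart from $LG(3,6)$, the other manifolds of dimension at most $8$ are $(G_2,2)$, $(C_3,2)$ and $(B_3,2)$. For the first two, only the compact form has no real points. For the last one, $SO(7)$ and $SO(6,1)$ have none, and their spinors are real and quaternionic respectively.

2. Every element of $\Gamma$ commuting with $\gamma$ is induced by an automorphism of the real form, except for $SO^*(2n)$ with $n$ even, which is locally $SO(6,2)$ when $n=4$. The $G$-conjugacy classes obtained from this form have distinct classes $t$.
\end{proof}

\subsection{The type of a real $F$-bundle}\label{sectype}

Let $(X,c_X)$ be a real $F$-bundle. The projection $p:X\to B$ is the Albanese fibration, so that $c_X$ covers a real structure $c_B$. The principal bundle $E$ is determined by $X$ up to the action of $\Gamma$, and we call its choice a {\it marking}. Once a marking is fixed, $c_X$ acts between the fibres by elements of one coset $G\sigma_\gamma$. Let $d\in Z=H^2(B;Z)$ be the topological class of $E$.

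If $\R B=\emptyset$, then $X/c_X$ is a twisted bundle over $B/c_B$. Its class $e\in Z_\gamma$ is called the {\it degree} of $(X,c_X)$, and $d=(1+\gamma)e$.

If $\R B$ has ovals $C_1,\dots,C_\mu$ with $\mu>0$, the {\it degree} is $d$. A fibre over $C_i$ carries a real structure $\sigma_i\in G\sigma_\gamma$. It is well defined up to $G$-conjugation, since nearby real structures are conjugate. The monodromy along $C_i$ is an element
$$a_i\in\pi_0(G^{\sigma_i})\subset Z^\gamma/(1+\gamma)Z.$$
This group is killed by $2$, so the orientation of $C_i$ plays no role.

The {\it type} of $(X,c_X)$ consists of the topological type of $(B,c_B)$, of $\gamma$, of the degree and of the unordered list of pairs $(\sigma_i,a_i)$, up to the simultaneous action of $\Gamma$. Such a list of data is {\it allowable} if $\mu=0$, or if $d\in Z^\gamma$ and $d\equiv\sum a_i$ modulo $(1+\gamma)Z$.

For instance, if $F=\C P^1$, there are three pairs $(\sigma_i,a_i)$. They correspond to a torus, a Klein bottle or the empty set over $C_i$. There are two degrees when $\mu=0$.

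\begin{prop}\label{smooth}
The types of smooth $F$-bundles with an involution as above are exactly the allowable ones. Two such bundles of the same type are equivariantly isomorphic, over an orientation preserving diffeomorphism of their bases.
\end{prop}

\begin{proof}
By the classification of the surfaces $B/c_B$, we can identify the bases, matching the ovals in any prescribed order. The case $\mu=0$ is then the classification of twisted bundles.

Suppose that $\mu>0$, and that two bundles have the same $\gamma$ and the same pairs $(\sigma_i,a_i)$. They are isomorphic over $\R B$. Choose a cell structure on $B/c_B$ with one $2$-cell. Since $G$ is connected, the isomorphism extends over the $1$-skeleton. The obstruction on the $2$-cell is some $\lambda\in Z$, and the degrees differ by $(1+\gamma)\lambda$. If they are equal, lemma \ref{cartan} represents $\lambda$ by a loop of $G^{\sigma_1}$. Changing the isomorphism over $C_1$ by this loop removes the obstruction.

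Conversely, start from $(B\times F,c_B\times\sigma_\gamma)$. On a collar $C_i\times[-1,1]$, replace the involution by $(\theta,s,x)\mapsto(\theta,-s,\tau_sx)$, where $\tau_s\in G\sigma_\gamma$ equals $\sigma_i$ near $0$, equals $\sigma_\gamma$ near $1$, and $\tau_{-s}=\tau_s^{-1}$. This realizes the $\sigma_i$, with $a_i=0$ and $d=0$. Next, reglue along a small invariant circle centred on $C_i$, using a path from $1$ to $a\in G^{\sigma_i}$ on one half and its conjugate on the other half. This gives the monodromy $a$ and changes $d$ by $\pm\tilde a^{-1}\sigma_i(\tilde a)$. Finally, regluing along two conjugate circles changes $d$ by any element of $(1+\gamma)Z$. By the previous paragraph, no other degree occurs.
\end{proof}

\subsection{Types and deformations}

\begin{prop}\label{deform}
Every allowable type is realized by a real $F$-bundle. Two real $F$-bundles of the same type are fibres of a single real deformation.
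\end{prop}

\begin{proof}
A connection on a smooth $G$-bundle over a curve defines a holomorphic structure. If the connection is invariant under the involution, then the involution is antiholomorphic. By averaging, invariant connections exist, and every real $F$-bundle comes from one. The first statement thus follows from proposition \ref{smooth}.

By the same proposition, two real $F$-bundles of the same type are given by one smooth bundle, two complex structures on $B$ and two invariant connections $A_0$, $A_1$. Let $\beta$ be the Beltrami coefficient of the second complex structure with respect to the first, and choose $R>1$ with $R|\beta|<1$. On $B\times\{|s|<R\}$, the commuting vector fields $\partial_{\bar s}$ and $\partial_{\bar z}-s\beta\partial_z$ define a complex structure. The curvature of $A_0+s(A_1-A_0)$ has zero contraction with $\partial_{\bar s}$, so it has no $(0,2)$-part. We obtain a holomorphic family of $F$-bundles with a real structure covering $s\mapsto\bar s$. Its fibres are projective, and those over $0$ and $1$ are the given ones.
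\end{proof}

We will use the rigidity theorem of Hwang and Mok \cite{HM}, with the exception found in \cite{PP}: if $F$ is not of type $(B_3,2)$, and if one fibre of a smooth projective family over a connected base is isomorphic to $F$, then all the fibres are.

\begin{prop}\label{closed}
Suppose that $F$ is not of type $(B_3,2)$. If one real fibre of a real deformation $Y\to\Delta$ is an $F$-bundle, then all real fibres are $F$-bundles of the same type.
\end{prop}

\begin{proof}
The K\"ahler manifolds $Y_s$ satisfy $b_2=2$, $h^{2,0}=0$ and $h^{1,0}=g$. Hence they are projective, and the Albanese map of $Y_s$ has connected fibres and maps onto a smooth curve $B_s$ of genus $g$. Normalizing the image of the relative Albanese map, we get a smooth family of curves $\mathcal B\to\Delta$ and a map $q:Y\to\mathcal B$. The critical values of $q$ form an analytic set, proper over $\Delta$, which misses one curve $B_s$ and contains none. This set is therefore discrete. Outside it, all the fibres of $q$ are isomorphic to $F$ by rigidity. Since $b_2(Y_s)=2$, it follows that $-K_Y$ is $q$-ample everywhere.

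Near a critical value, the reflexive hull of $q_*T_{Y/\mathcal B}$ is locally free, because $\mathcal B$ is a smooth surface. The Lie bracket extends to it. The discriminant of the Killing form cannot vanish at an isolated point, so this is a bundle of semisimple Lie algebras. The associated bundle with fibre $F$ is isomorphic to $Y$ outside subsets of codimension two. The two manifolds thus have the same relative anticanonical algebra, and they are isomorphic.

So $q$ is a bundle with fibre $F$. Its monodromy in $\Gamma$ is trivial, since it is trivial on one curve $B_s$. All the data forming the type are then locally constant in $s\in\R\cap\Delta$.
\end{proof}

\section{Topological invariance of the type}

\subsection{Reduction to fibre preserving maps}

\begin{lemma}\label{fibred}
An equivariant homeomorphism $\Phi:X\to X'$ of marked real $F$-bundles is equivariantly homotopic to a fibre preserving map over an equivariant diffeomorphism $B\to B'$. This map induces homotopy equivalences on the fibres and on the real parts of the real fibres. The induced automorphism $\psi$ of $H$ fixes the rational class $p_1(F)$ and satisfies $\psi\gamma'=\gamma\psi$. If $\Phi$ preserves the orientation and $c_1$, then $\psi(h)=h$ and $B\to B'$ preserves the orientation.
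\end{lemma}

\begin{proof}
The lifts of $id$ and $c_X$ to the universal cover of $X$ form a group. It is also a Euclidean or hyperbolic crystallographic group acting on the universal cover of $B$. The isomorphism of these groups induced by $\Phi$ comes from an equivariant diffeomorphism $\beta:B\to B'$, by the theorems of Bieberbach and Macbeath \cite{Ma}. Every finite subgroup has a contractible fixed set in the universal cover of $B'$. Hence $p'\circ\Phi$ and $\beta\circ p$ are equivariantly homotopic, and we lift this homotopy to $X'$. The exact homotopy sequences give the statement on the fibres. The class $p_1$ is fixed by Novikov's theorem, since a fibre has trivial normal bundle. The remaining statements follow from equivariance and from the fact that $c_1(F)$ is a positive multiple of $h$.
\end{proof}

Until the end of the proof of theorem \ref{main}, we fix such a map $\Phi$ preserving the orientation and $c_1$, and we identify $B'$ with $B$. The elements $\gamma$ and $\gamma'$ are both trivial or both non-trivial, so we can choose the markings with $\gamma'=\gamma$.

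To the oval $C_i$ we attach two twisted bundles. The first is the bundle over $\R P^2$ of class $t(\sigma_i)$. The second is
$$T_i=\big(p^{-1}(C_i)\times S^1\big)/\big(c_X\times(-1)\big),$$
over the torus $C_i\times\R P^1$. It is flat, with commuting holonomies $a_i$ and $\sigma_i$, so that its class in $Z/(1+\gamma)Z$ is $a_i$. The map $\Phi$ induces fibre homotopy equivalences between these bundles and those attached to $X'$. All of them act on $H$ by $\psi$.

\subsection{The degree}

For a coweight $\lambda$, define $D_\lambda:H\to H\otimes\Q$ by
$$D_\lambda(S_w)=\sum_{i\,:\ s_iw<w}\langle\omega_i,\lambda\rangle\,S_{s_iw}.$$
Its reduction $D_x:H\to H\otimes\Q/\Z$ only depends on the class $x\in Z$ of $\lambda$. Let $w_i=s_i\cdots s_k$ be the product of the simple reflections along the path from $i$ to $k$ in the diagram. Then $D_x(S_{w_i})=\omega_i(x)S_{s_iw_i}$, so the homomorphism $x\mapsto D_x$ is injective.

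\begin{lemma}\label{section}
Let $X_\lambda$ be a bundle with group $G$ over a closed oriented surface, and $f$ be the class of a fibre. The restriction $H^*(X_\lambda;\Q)\to H\otimes\Q$ has a unique section $\mathbf s$ which is a morphism of graded rings. The class $\widetilde S_w$ dual to the bundle of Schubert varieties representing $S_w$ equals $\mathbf s(S_w)\pm fD_\lambda(S_w)$, the sign being universal.
\end{lemma}

\begin{proof}
The characteristic map $H^*(BP;\Q)\to H^*(X_\lambda;\Q)$ kills $H^{>0}(BG;\Q)$, which starts in degree $4$. It thus defines a section. Two sections differ by $f\delta$, where $\delta$ is a derivation of degree $-2$ of $H\otimes\Q$. Such a derivation vanishes by Blanchard's argument (see \cite{Me}). Indeed, let $m=\dim F$. From $h^{m+1}=0$ we get $\delta h=0$. If $y$ is primitive of degree $j$, then $h^{m-j+1}\delta y=0$, and $\delta y=0$ by the hard Lefschetz theorem.

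Let $\ell(w')=\ell(w)-1$, and let $V$ be the bundle of Schubert varieties whose fibre is the cycle dual to $S_{w'}$. Then $\widetilde S_w$ vanishes on $V$, since the two cycles are disjoint. Represent $S_w$ by a polynomial on the Cartan subalgebra. Integration along the fibres of $V$ is the divided difference operator of $w'$. By \cite{BGG}, it sends $S_w$ to $\omega_i$ if $w=s_iw'$, and to $0$ otherwise. Hence the integral of $\mathbf s(S_w)$ over $V$ is $\langle\omega_i,\lambda\rangle$, up to a universal sign, or $0$.
\end{proof}

\begin{lemma}\label{orbit}
If $x,x'\in Z$ satisfy $\psi D_{x'}=D_x\psi$, then $x'\in\Gamma x$.
\end{lemma}

\begin{proof}
The elements $x$ and $x'$ have the same order. This suffices if $|Z|\leq2$, for $(D_4,2)$, and in types $E_6$ and $D_n$ with $n$ odd when $\Gamma\neq1$. In these last two types, when $\Gamma=1$, the character $\omega_k$ is injective and $D_x(h)=\omega_k(x)$.

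Consider the type $A_{n-1}$, and the type $(D_n,n-2)$ with $n\geq6$ even. Let $N_2$ be the sum of the squares of the Chern roots of the tautological bundle. Then $p_1(F)$ equals $(n-2k)N_2+2h^2$ and $(4-n)N_2+h^2$ respectively. So $h^2$ and $p_1(F)$ span the $\Gamma$-invariant part of $H^4\otimes\Q$. If $\Gamma\neq1$, the anti-invariant part is a line. It is the orthogonal of the invariant part for the non-degenerate form $\int yy'h^{m-4}$, which $\psi$ preserves. Hence $\psi$ acts on $H^{\leq4}$ as an element of $\Gamma$. We conclude because $D_x|_{H^{\leq4}}$ gives $\omega_i(x)$ for $k$ and its neighbours, and these values determine $x$.

For $(D_n,k)$ with $n$ even and $k<n-2$, the non-zero orbits are $\{v\}$ and its complement. The element $v$ is the only non-zero $x$ for which $D_x$ vanishes on $H^{\leq4}$.

There remains $(D_n,n)$ with $n\geq6$ even. Here $2Z=0$ and $D_x|_{H^{\leq6}}$ determines $x$. It thus suffices to show that $\psi$ is the identity on $H^{\leq6}\otimes\F$. Let $\tau_j\in H^{2j}$ be the special Schubert classes. Modulo $2$, the class $h^2$ generates $H^4$, the classes $h^3,\tau_3$ form a basis of $H^6$, and $Sq^2\tau_3=Sq^2h^3=\tau_4\neq0$, see \cite{MT}. So $\psi$ fixes $h^3$ and the generator $h^3+\tau_3$ of the kernel of $Sq^2$.
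\end{proof}

\begin{prop}\label{degree}
Let $x$ be the degree of $X$ or one of the classes $t(\sigma_i)$, and let $x'$ be the corresponding invariant of $X'$. Then $x'\in\Gamma x$ if $\gamma=1$, and $x'=x$ if $\gamma\neq1$.
\end{prop}

\begin{proof}
By lemma \ref{section}, the map $\pm D_d$ measures the difference between an integral lift of $y\in H$ and $\mathbf s(y)$. It is thus determined by the cohomology ring, and $\psi D_{d'}=D_d\psi$. This settles the case $x=d$, since $|Z^\gamma|\leq2$ when $\gamma\neq1$.

In the other cases, $x$ is the class of a twisted bundle $X_\lambda$ over a surface $\Sigma$ whose double cover is its orientation cover. The pull-back of $X_\lambda$ to $\widetilde\Sigma$ is $X_{(1+\gamma)\lambda}$. Let $\Z(j)$ be the $j$-th power of the sign system of the cover. Every $\gamma$-invariant class $y\in H^{2j}$ has a lift to $H^{2j}(X_\lambda;\Z(j))$, given by bundles of Schubert varieties. Two lifts differ by an element of $H^2(\Sigma;H^{2j-2}\otimes\Z(j))$, which is a transfer from $\widetilde\Sigma$. Hence the pull-back of any lift is
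$$\mathbf s(y)\pm fD_{(1+\gamma)\lambda}(y)\quad\text{modulo } f(1+\gamma)H.$$
If $\gamma=1$, this determines $2D_\lambda$ modulo $2$, that is $D_x$, and we apply lemma \ref{orbit}.

If $\gamma\neq1$, then $x=0$ if and only if $D_{(1+\gamma)\lambda}$ maps all invariant classes into $(1+\gamma)H$. Indeed, if $x=0$ we can take $\lambda=0$. If $x\neq0$, then $\omega_i(x)=1/2$ for a vertex $i$ fixed by $\gamma$, namely $i=k$ in type $A$ and $i=1$ in type $D$. The coefficient of the invariant class $S_{s_iw_i}$ in $D_{(1+\gamma)\lambda}(S_{w_i})$ is then odd. We conclude because $|Z_\gamma|\leq2$.
\end{proof}

\subsection{The monodromy along the ovals}

The real part over an oval may be empty, so we detect $a_i$ on the bundle $T_i$.

Suppose first that $\gamma=1$. Let $X_\lambda$ be a twisted bundle over $\Sigma$, let $u\in H^1(\Sigma;\F)$ be the class of the double cover, and let $f$ generate $H^2(\Sigma;\F)$. The even degree part of $H^*(X_\lambda;\F)$ is an extension of $\overline H=H\otimes\F$ by $f\overline H$. Choose a lift $\tilde h$ of $h$. For $j\in\{0,1\}$, put
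$$\partial_j=Sq^2+jh\ \text{ on }\overline H,\qquad \tilde\partial_j=Sq^2+\tbinom r2u^2+j\tilde h\ \text{ on }H^{2r}(X_\lambda;\F).$$
If $\partial_jy=0$ and $\tilde y$ lifts $y$, then $\tilde\partial_j\tilde y=f\,\Theta_j(y)$. This defines maps $\Theta_j:\ker\partial_j\to{\rm coker}\,\partial_j$. Changing $\tilde h$ adds to $\Theta_1$ the map induced by the identity. Let $\Theta$ be the pair $(\Theta_0,\Theta_1)$ modulo this ambiguity. It is natural under fibre homotopy equivalences.

\begin{prop}\label{theta}
The invariant $\Theta$ only depends on the class $x$ of $\lambda$ in $Z/2Z$, and not on $\Sigma$ or $u$. The map $x\mapsto\Theta(x)$ is an injective homomorphism.
\end{prop}

\begin{proof}
Take $\tilde h=\widetilde S_{s_k}$. The class $\tilde\partial_j\widetilde S_w$ is supported on the bundle of Schubert varieties defining $\widetilde S_w$. So it is the Schubert lift of $\partial_jS_w$ plus a multiple of $f\widetilde S_w$, and this multiple is read on the section given by the fixed point $w$. Along this section, the normal bundle is a sum of $r=\ell(w)$ plane bundles with Stiefel--Whitney classes $1+u+\langle\alpha,\lambda\rangle f$, where the $\alpha$ are roots. The class $\tilde h$ restricts to $\langle\omega_k-w\omega_k,\lambda\rangle f$. The terms in $u^2$ cancel, and the multiple is a linear function of $\lambda$ independent of $(\Sigma,u)$. Taking $\Sigma=S^2$, we see that $\Theta$ only depends on the class of $\lambda$ in $Z$. Being additive, it factors through $Z/2Z$.

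Suppose now that $\Theta(x)=0$. We show that $x=0$ in two steps.

{\bf First step.} Take $\Sigma=\C P^1$ and give $X_\lambda$ its split real structure. Then $\R X_\lambda$ is the mapping torus of $a=\lambda(-1)$ acting on $\R F$. Choose $\tilde h$ such that $\Theta_0=\Theta_1=0$. Then the homology of $\tilde\partial_j$ has twice the dimension of the homology of $\partial_j$.

The varieties $F$ and $X_\lambda$ are paved by real affine spaces. Taking real parts of cycles thus gives ring isomorphisms from their cohomology modulo $2$ to that of their real parts, which halve the degrees and turn $Sq^2$ into $Sq^1$, see \cite{FP}, \cite{vH}. So $\partial_j$ and $\tilde\partial_j$ become Bockstein operators, with constant coefficients if $j=0$ and twisted ones if $j=1$. The twisting is given by the double cover $Y\to\R F$ associated with $\mathcal O(1)$, and by a lift $\tilde a$ of $a$ to $Y$.

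Let $C$ be the integral cochain complex of the Bruhat cells of $\R F$, twisted or not. The map $\tilde a$ acts on each cell by a sign, so that $C=C^+\oplus C^-$. The complex of the mapping torus is the cone of $\tilde a-1$, that is
$$C^+\otimes(\Z\xrightarrow{0}\Z)\ \oplus\ C^-\otimes(\Z\xrightarrow{2}\Z).$$
The second summand has no Bockstein homology. By the dimension count, $C^-$ has no Bockstein homology either, so it is rationally acyclic. Hence $\tilde a$ acts trivially on $H^*(Y;\Q)$.

{\bf Second step.} We have $Y=K/K_0$, where $K$ and $K_0$ are the maximal compact subgroups of the split real forms of $\widetilde G$ and of the derived group of a Levi factor. Both are connected. Up to homotopy, the two lifts of $a$ are induced by the conjugations by $\lambda(-1)$ and $(\lambda+\alpha_k^\vee)(-1)$. We may assume that $\tilde a$ is the first one.

An involution of a simple space which is trivial on rational cohomology is trivial on rational homotopy, as one sees on an equivariant minimal model. By the exact homotopy sequence, an indecomposable class $y\in H^*(BK;\Q)$ with $a^*y=-y$ must therefore remain indecomposable in $H^*(BK_0;\Q)$.

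If $x\neq0$, then $a$ is not in the identity component of $G^{\sigma_0}$, by lemma \ref{cartan}. We obtain a contradiction in each case, the groups being given up to isogeny.
\begin{itemize}
\item Type $A_{n-1}$, $n$ even. Here $K=SO(n)$, $K_0=SO(k)\times SO(n-k)$ and $a$ acts by a reflection. Take for $y$ the Euler class.
\item Type $C_n$. Here $K=U(n)$, $K_0=SO(k)\times U(n-k)$ with $k\geq2$, and $a$ acts by complex conjugation. Take $y=c_j$, where $j$ is the largest odd integer not exceeding $n$.
\item Types $B_n$ and $D_n$ with $k<n$. Here $K=SO(p)\times SO(n)$, with $p=n+1$ or $n$, and $K_0=SO(k)\times SO(p-k)\times SO(n-k)$. Either $a$ acts by a reflection on both factors, one of which has even size, and we take the Euler class of this factor. Or $a$ exchanges the factors, and we take $y=y_1-a^*y_1$. Here $y_1$ is the Euler class of the first factor if $n$ is even, and its top Pontryagin class if $n$ is odd.
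\item Type $(D_n,n)$. Here $K_0$ is the diagonal $SO(n)$. In the same two cases, take the difference of the two Euler classes, or of the two first Pontryagin classes.
\item Type $E_7$. Here $K=SU(8)$ and $a$ acts by an outer automorphism. Take $y=c_7$. The factors of $K_0$ are groups $SO(r)$ with $r\leq7$, or $Sp(4)$, so $H^*(BK_0;\Q)$ has no generator in degree $14$.
\end{itemize}
In the other types, $Z/2Z=0$.
\end{proof}

\begin{prop}\label{outer}
If $\gamma\neq1$, then $a_i'=a_i$.
\end{prop}

\begin{proof}
The group $Z^\gamma/(1+\gamma)Z$ has order two in types $A_{2k-1}$ and $D_n$ with $n$ odd, and vanishes otherwise. In the first type, $G^{\sigma_i}$ is disconnected only for the form $SU(k,k)$. The real part is then $U(k)$, and the non-trivial component contains the inversion, which acts by $-1$ on $H_1(U(k))$. So $a_i$ is read on $\R X$.

In the second type, $F$ is the variety of isotropic $k$-planes of $\C^{2n}$, with $r=n-k\geq2$. We have $a_i=\delta v$ with $\delta\in\{0,1\}$, and the compact real structure belongs to $G\sigma_\gamma$. Let $V$ be an oriented Euclidean bundle of rank $2n$ over the torus, with $w_2(V)=\delta f$. By the classification of twisted bundles, $T_i$ is the bundle of isotropic $k$-planes of $V\otimes\C$, twisted by complex conjugation along the double cover.

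The tautological bundle $S$ is a complex bundle twisted in the same way. Its underlying real bundle $U$ embeds into $V$. Let $W$ be its orthogonal, which has rank $2r$. Since $u^2=0$, the classes $c_j=w_{2j}(U)$ obey the usual formulas for Chern classes modulo $2$. Put $\sum h_j=(\sum c_j)^{-1}$. Then
\begin{equation}\label{euler}
w_{2r}(W)=h_r+\delta fh_{r-1}.
\end{equation}
The map $F\to BU(k)$ is $2r$-connected. Hence the classes $z+fz'$, with $z,z'\in\F[c_1,\dots,c_k]$, exhaust the cohomology of $T_i$ in even degrees less than $2r$, and they satisfy no linear relation up to degree $2r$.

We first show that $w_{2r}(W)$ is preserved by $\Phi$. It is the reduction of the Euler class of $W$, which lies in $H^{2r}(T_i;\Z(k))$. On a fibre, this Euler class belongs to the $\gamma$-anti-invariant part of $H^{2r}$. This part has rank one, so $\psi$ acts on it by a sign. On the double cover, the Euler class is rationally the image under $\mathbf s$ of its restriction, being a characteristic class. So $\Phi$ preserves it up to sign and up to a torsion element of $H^2(C_i\times\R P^1;H^{2r-2}\otimes\Z(k))$. This coefficient system is constant, since $r-1+k$ is even, and there is no such torsion.

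We now define a subspace $\mathcal V\subset H^{2r}(T_i;\F)$ which is a homotopy invariant, contains $h_r$ and does not contain $fh_{r-1}$. By (\ref{euler}), we will have $\delta=0$ if and only if $w_{2r}(W)\in\mathcal V$, which proves the proposition. The vertical tangent bundle is $S^*\otimes V-{\rm End}\,S-{\rm Sym}^2S^*$, so that
\begin{equation}\label{sw}
\textstyle\sum_jw_{2j}(T_i)=c(S)^{2n}\,c(\Lambda^2S)^{-3}.
\end{equation}
These classes are homotopy invariants by Wu's formula.

Suppose that $k$ is even. Then $r$ is odd and $w_2(T_i)=c_1$. Let $\mathcal V$ be the image of $\partial=Sq^2+w_2(T_i)$. We have $\partial h_{r-1}=rh_r=h_r$, so $h_r\in\mathcal V$. As $\partial^2=0$ on $\F[c_1,\dots,c_k]$, the polynomial $h_{r-1}$ is not of the form $\partial z'$. Thus $fh_{r-1}\notin\mathcal V$.

Suppose that $k$ is odd. Let $\mathcal V$ be the degree $2r$ part of the ring generated by the classes $w_{2j}(T_i)$ and the squares of even degree classes. It consists of polynomials in the $c_j$, so $fh_{r-1}\notin\mathcal V$. By (\ref{sw}), this ring contains the classes $c_j(\Lambda^2S)$. For $2\leq j\leq k$, we have $c_j(\Lambda^2S)=(k-2^{j-1})c_j=c_j$ modulo decomposables. So these classes and $c_1$ are coordinates of $\F[c_1,\dots,c_k]$. The sum $\nabla$ of the derivatives with respect to the Chern roots kills the $c_j(\Lambda^2S)$ and sends $c_1$ to $1$. Its kernel is thus generated by $c_1^2$ and the $c_j(\Lambda^2S)$. Since $\nabla h_r=(n-1)h_{r-1}=0$, we get $h_r\in\mathcal V$.
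\end{proof}

\subsection{The deformation theorem}

\begin{proof}[Proof of theorem \ref{main}]
Proposition \ref{deform} gives the realization of allowable types and the implication $2\Rightarrow1$.

Let $\Phi$ be an equivariant homeomorphism preserving the orientation and $c_1$. By lemma \ref{fibred}, proposition \ref{degree} and lemma \ref{forms}, the structures $\sigma_i$ and $\sigma_i'$ are isomorphic whenever they have real points. If $F$ is in the list which ends the theorem, they are always isomorphic. This proves the last statement. The implication $1\Rightarrow3$ then follows from Ehresmann's theorem and proposition \ref{closed}, since the exception $(B_3,2)$ is in this list.

It remains to prove $3\Rightarrow2$. We now know that $\sigma_i$ and $\sigma_i'$ are isomorphic for every $i$.

If $\gamma\neq1$, the types coincide by propositions \ref{degree} and \ref{outer} and lemma \ref{forms}.

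Suppose that $\gamma=1$ and that $Z$ is cyclic. Then $|Z/2Z|\leq2$, so proposition \ref{theta}, applied to $T_i$, gives $a_i'=a_i$. By proposition \ref{degree}, a change of marking makes the degrees equal. This change affects neither the $a_i$ nor, by lemma \ref{forms}, the conjugacy classes of the $\sigma_i$.

Suppose finally that $\gamma=1$ and that $G$ is of type $D_n$ with $n$ even, so that $Z=(\Z/2)^2$. Let $x$ run over the degree, the $t(\sigma_i)$ and the $a_i$. Since $\Theta(x)=\psi\Theta(x')\psi^{-1}$, proposition \ref{theta} shows that $x\mapsto x'$ extends to an injective homomorphism on the subgroup generated by these elements. If $x'\in\Gamma x$ for each of them, this homomorphism is the restriction of an element of $\Gamma$, as one checks for $|\Gamma|=1,2,6$. A change of marking then gives $x'=x$ for all $x$, and lemma \ref{forms} concludes.

By proposition \ref{degree}, we only have to show that $a_i'\in\Gamma a_i$. These two elements vanish together. This suffices for $(D_4,2)$. It also suffices when $\sigma_i$ is not split, because $\pi_0(G^{\sigma_i})$ then has order at most two. If $\sigma_i$ is split, we compare the actions of the monodromies on the rational homotopy of $\R F$. Recall that $v$ acts on $K=SO(n)\times SO(n)$ by two reflections, while the two other non-zero elements exchange the factors.

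For $k\leq n-2$, put $j=n-1$ if $k=1$, and $j=2n-5$ otherwise. Then $\pi_j(\R F)\otimes\Q=\Q^2$, with one generator coming from each factor of $K$, and $\pi_1(\R F)$ acts trivially on it. The determinant of the monodromy is $1$ for $v$ and $-1$ for the two other elements.

For $k=n$, we have $\R F=SO(n)$. The three non-zero elements act by $y\mapsto ryr$, $y\mapsto ry^{-1}r$ and $y\mapsto y^{-1}$, where $r$ is a reflection. Their $(-1)$-eigenspaces in rational homotopy have dimensions $1$, $\frac n2-1$ and $\frac n2$. These are distinct since $n\geq6$.
\end{proof}

\begin{rem}\label{sign}
Let $\Phi$ be any equivariant homeomorphism satisfying the condition on the fibres. After composing it with $c_X$ if necessary, we have $\psi(h)=h$. Reversing the orientation of $B$ only changes the sign of the degree. So the types coincide up to this sign, and nothing need be assumed on the orientation or on $c_1$ when $2Z=0$, in particular for ruled surfaces.

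Nothing need be assumed either if $\R B\neq\emptyset$ and $X$, $X'$ lie in one complex deformation class. Indeed, if the sign occurs, lemmas \ref{section} and \ref{orbit} give $-d\in\Gamma d$. If $2d\neq0$, then $Z$ is cyclic, $\gamma=1$, and the non-trivial element of $\Gamma$ changes the sign of $d$ and nothing else.

When $\R B=\emptyset$, the orientation matters even for $F=\C P^3$. The bundles of degrees $e=1$ and $e=-1$ both have $d=2\in\Z/4$, and conjugating the fibres gives an orientation reversing equivariant diffeomorphism between them.
\end{rem}

\section{Two real structures on the Lagrangian Grassmannian}

In this section, $K=Sp(3)$ is the group of unitary quaternionic matrices of size three, and
$$F=\{J\in K\mid J^2=-1\}=Sp(3)/U(3)=LG(3,6).$$
Let $\tau={\rm diag}(-1,1,1)$. The real structures of theorem \ref{lg} are $\sigma(J)=-J$ and $\sigma'(J)=-\tau J\tau$. They are not isomorphic, since their centralizers have Lie algebras $\mathfrak{sp}(3)$ and $\mathfrak{sp}(2,1)$. Both are free, because no invertible matrix anticommutes with $\tau$. The quotients $M=F/\sigma$ and $M'=F/\sigma'$ are closed oriented $12$-manifolds with fundamental group $\Z/2$.

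The proof goes as follows. We construct a homotopy equivalence $\varphi:M\to M'$ and show that real $K$-theory does not detect its normal invariant. This leaves one possible non-zero value for this invariant, which we cancel by a self-equivalence of $M'$.

\subsection{A homotopy equivalence}

Let $L$ be the non-trivial real line bundle over $M$, and $\HH$ the trivial quaternionic line bundle. The matrix $J$ defines an isomorphism $\mathbf j:\HH^3\to\HH^3\otimes L$ over $M$.

\begin{lemma}\label{rho}
We have $4(L-1)=0$ in $KO(M)$. There is a smooth null-homotopic map $\rho:F\to K$ with $\rho(-J)=\tau\rho(J)$ and the following property. The stable isomorphism from $\HH$ to $\HH\otimes L$ given by $\rho:\HH^3\to(\HH\otimes L)\oplus\HH^2$ satisfies $\rho\oplus\rho\oplus\rho\simeq\mathbf j$.
\end{lemma}

\begin{proof}
The class $\HH\otimes L-\HH\in KSp(M)$ is killed by $3$, thanks to $\mathbf j$. It is also killed by a power of $2$, as is $L-1$. So it vanishes, and so does its underlying real class $4(L-1)$.

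The homotopy classes of stable isomorphisms from $\HH$ to $\HH\otimes L$ form a torsor under $KSp^{-1}(M)$, and likewise for the triples of these bundles. As $F$ has only even cells, $KSp^{-1}(F)$ and $KSp^{-1}(M)$ are finite $2$-groups. Tripling is thus a bijection between the two torsors, and $\mathbf j$ is the triple of a stable isomorphism. Since $Sp/Sp(3)$ is $14$-connected and $\dim M=12$, this stable isomorphism comes from a map $\rho$ as stated.

On $F$, the map $J\mapsto J$ is null-homotopic in $K$ through $\cos\theta+J\sin\theta$. So $3[\rho]=0$ in $[F,K]=KSp^{-1}(F)$, and $[\rho]=0$.
\end{proof}

The map $\tilde\varphi(J)=\rho(J)J\rho(J)^{-1}$ is homotopic to the identity of $F$, and $\tilde\varphi\circ\sigma=\sigma'\circ\tilde\varphi$. It thus induces a homotopy equivalence $\varphi:M\to M'$. The conjugations by $\rho(J)$, from $T_JF$ to $T_{\tilde\varphi(J)}F$, define an isomorphism $TM\to\varphi^*TM'$. Hence $\varphi$ has a Gysin map $\varphi_!$ in every cohomology theory.

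\begin{prop}\label{ko}
We have $\varphi_!(1)=1$ in $KO(M')$.
\end{prop}

\begin{proof}
{\bf First step.} We write $\varphi^*\varphi_!(1)$ as an integral over $K$. Let $Q=M\times K$, and let $Q'$ be the quotient of $F\times K$ by $(J,k)\mapsto(-J,\tau k)$. The formula $(J,k)\mapsto kJk^{-1}$ defines submersions $r:Q\to M$ and $r':Q'\to M'$. Put
$$\Phi:Q\to Q',\qquad (J,k)\mapsto(J,\rho(kJk^{-1})k).$$
Then $r'\Phi=\varphi r$, and $\Phi$ maps the fibres of $r$ diffeomorphically onto those of $r'$. So $\Phi$ is the pull-back of $\varphi$. The induced isomorphism of tangent bundles is the differential of $(J,k)\mapsto(J,k_0k)$, where $k_0=\rho(kJk^{-1})$ is regarded as a constant. It therefore preserves the left invariant framings of the fibres of $Q$ and $Q'$ over $M$. We have $\Phi_!(1)=r'^*\varphi_!(1)$.

Identify $Q'$ with $M\times K$ by $(J,k)\mapsto(J,\rho(J)^{-1}k)$, which also preserves these framings. Then $r'$ restricts to $\varphi$ on $M\times\{1\}$, and $\Phi(J,k)=(J,\Psi(J,k))$, where
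$$\Psi(J,k)=\rho(J)^{-1}\rho(kJk^{-1})\,k.$$
Let $z\in KO^{21}(K)$ be the class of the point $1$, and let $\int_K$ be the Gysin map of $M\times K\to M$. The projection formula gives
\begin{equation}\label{int}
\varphi^*\varphi_!(1)=\int_K\Phi_!(1)\,z=\int_K\Psi^*z.
\end{equation}

{\bf Second step.} Let $\iota\in KSp^{-1}(K)$ be the class of the inclusion $K\to Sp$. Then $\Psi^*\iota=b+\iota$, where $b$ is the class of $\rho(J)^{-1}\rho(kJk^{-1})$. By lemma \ref{rho}, $3b$ is the class of $J^{-1}kJk^{-1}$. Now $J^{-1}kJ$ is the automorphism $k\otimes1$ of $\HH^3\otimes L$, transported by $\mathbf j$. Hence $3b=(L-1)\iota$.

The cohomology of $M\times K$ has no odd torsion, so neither has $KSp^{-1}(M\times K)$. From $4(L-1)=0$ we deduce $b=(1-L)\iota$. Thus
$$\Psi^*\iota=\kappa\iota,\qquad\text{where }\kappa=2-L\text{ and }\kappa^2=5-4L=1.$$
Recall that $KO\oplus KSp$ is a $\Z/2$-graded $\lambda$-ring, and put $y_i=\lambda^i(\iota)$ for $i=1,2,3$. Products vanish in a suspension, so $\lambda^i(\kappa\iota)=\psi^i(\kappa)\lambda^i(\iota)$, where $\psi^i$ is the Adams operation. Since $\psi^2(\kappa)=1$ and $\psi^3(\kappa)=\kappa$, we get
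$$\Psi^*y_1=\kappa y_1,\qquad\Psi^*y_2=y_2,\qquad\Psi^*y_3=\kappa y_3.$$

{\bf Third step.} Regard the $y_i$ as classes of $KO^*(K)$, of degrees congruent to $3$ modulo $4$. The classes defined by the representations $\Lambda^i\C^6$ are unitriangular combinations of the $y_i$, with coefficients in $KO^{4*}(pt)$.

On $Sp(1)$, the representation $\Lambda^2\C^6$ is a combination of $\C^6$ and trivial representations, with such coefficients. On $Sp(2)$, the same holds for $\Lambda^3\C^6$ in terms of the lower exterior powers. Hence there are unitriangular combinations $z_1,z_2,z_3$ of the $y_i$ which vanish on $\{1\}$, $Sp(1)$ and $Sp(2)$ respectively. These subgroups are the $2$-, $6$- and $10$-skeleta of $K$. So $z_1z_2z_3$ has filtration $3+7+11=21$, and it is an integral multiple of $z$. By Hodgkin's theorem \cite{Ho}, $K^*(K)$ is the exterior algebra on the complexifications of the $z_i$. Thus $z_1z_2z_3=\pm z$.

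Therefore $z$ is a combination of cubic monomials in the $y_i$. A monomial with a repeated factor is killed by $2$. Its integral lies in the torsion free group $KO^{4*}(pt)$, so it vanishes. Finally, $\Psi^*$ multiplies every monomial by a power of $\kappa$, and multiplies $y_1y_2y_3$ by $\kappa^2=1$. Hence $\int_K\Psi^*z=\int_Kz=1$, and we conclude by (\ref{int}).
\end{proof}

\subsection{Normal invariants}

We use the following facts, see \cite[Chapters 2 and 5]{MM} and \cite{MTW}. If a homotopy equivalence $\varphi$ onto $M'$ is covered by a stable isomorphism of tangent bundles, then $\varphi_!(1)$ is a unit in stable cohomotopy. Its image in $[M',\GO]$ is, up to sign, the normal invariant $\mathbf n(\varphi)$. Localized at $2$, the space $\GO$ splits as $BSO\times C$, where $C={\rm cok}\,J$ is the fibre of an $H$-map $\GO\to BSO^\otimes$. This map kills $\mathbf n(\varphi)$ if $\varphi_!(1)=1$ in $KO(M')$. In degrees at most $12$, the non-zero homotopy groups of $C$ are $\pi_6$, $\pi_8$ and $\pi_9$, all of order two. The first two are generated by the images of the stable classes $\nu^2$ and $\varepsilon$.

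The ring $H^*(F;\F)$ is the exterior algebra on the Chern classes $c_1,c_2,c_3$ of the tautological bundle. Put $u=w_1(L)$.

\begin{lemma}\label{coker}
The space $H^*(M;\F)$ has a basis $u^ax_4^bx_6^c$, with $a\leq2$ and $b,c\leq1$, where $x_4$ and $x_6=Sq^2x_4$ pull back to $c_2$ and $c_3+c_1c_2$ on $F$. The homomorphism $[M,C]\to H^6(M;\F)$ is injective.
\end{lemma}

\begin{proof}
The Lie algebras of the centralizers of $\pm J$ form a vector bundle over $M$. Its class $w_4$ pulls back to $c_1^2+c_2=c_2$, and we call it $x_4$. In the spectral sequence of $F\to M\to\R P^\infty$, the class $c_1$ transgresses to $u^3$. Indeed, it has odd degree on the invariant $2$-sphere of scalar matrices of $F$. This gives the basis.

In particular $H^9(M;\F)=0$, so $[M,C]$ is detected by the Postnikov stage formed by $\pi_6$ and $\pi_8$. Its $k$-invariant is a combination of $Sq^2Sq^1$ and $Sq^3$. The coefficient of $Sq^2Sq^1$ is $1$, because the Toda bracket $\langle\nu^2,2,\eta\rangle$ contains $\varepsilon$ \cite{To} and has no indeterminacy in $C$. The kernel of $[M,C]\to H^6(M;\F)$ thus injects into the cokernel of this operation from $H^5(M;\F)$ to $H^8(M;\F)=\F\,u^2x_6$.

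In degrees $4$ and $8$, the cohomology of $M$ has dimension one over both $\Q$ and $\F$. So $Sq^1$ vanishes on $H^4$ and on $H^7$. Hence $Sq^3(ux_4)=0$ and $Sq^2Sq^1(ux_4)=Sq^2(u^2x_4)=u^2x_6$. The cokernel vanishes.
\end{proof}

The lemma also holds for $M'$, by means of $\varphi$. Let ${\rm tr}$ be the transfer of the cover $F\to M'$. By the Gysin sequence, the kernel of $H^6(M';\F)\to H^6(F;\F)$ is generated by $u^2x_4={\rm tr}(c_1c_2)$, and ${\rm tr}$ vanishes on $H^{10}(F;\F)$. We realize the class $u^2x_4$ by Novikov's pinching construction.

\begin{lemma}\label{pinch}
There is a self-equivalence $\varpi$ of $M'$, acting trivially on the cohomology of $F$, whose normal invariant is $2$-primary torsion, lies in $[M',C]$ and maps to $u^2x_4$.
\end{lemma}

\begin{proof}
The fibre $U/U(3)$ of $Sp/U(3)\to Sp/U$ has $9$-skeleton $A=S^7\cup_\eta e^9$. Since $F\to Sp/U(3)$ is $14$-connected, we get a map $A\to F$, and $F\to Sp/U$ extends to its cone $\widehat F=F\cup CA$. By transgression, the classes $c_4$ and $c_5$ pull back to the classes of the two new cells of $\widehat F$. The group $\widetilde K^0(A)$ vanishes, so $TF$ extends to a stable complex bundle over $\widehat F$.

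As $\pi_{11}(S^7)=0$, there is a map $S^{12}\to A$ whose projection to $S^9$ is the class $\nu$ of order $8$. Let $\alpha:S^{12}\to A\to F$ be the composite, and let $\xi=\alpha_!(1)$, a $2$-primary torsion element of the stable cohomotopy of $F$. Let $\varpi$ be the map $M'\to M'\vee S^{12}\to M'$ given by the identity and by $\alpha$. It acts trivially on $\pi_1$ and on the homology of $F$, so it is a homotopy equivalence. It is covered by a stable isomorphism of tangent bundles, for which
$$\varpi_!(1)=1+{\rm tr}\,\xi.$$

By Atiyah duality, $\xi$ is dual to the stable map $S^{12}\to A\to F^{12-TF}$ into the Thom spectrum. So it factors as
$$F_+\longrightarrow S^3\cup_\eta e^5\longrightarrow S^0,$$
where the second map extends $\nu$. The stable group $\pi_4(S^3\cup_\eta e^5)$ vanishes, and $\pi_6(S^3\cup_\eta e^5)$ is generated at $2$ by $\nu$. Hence $\xi$ vanishes on the $5$-skeleton of $F$. Its leading term is $\nu^2\zeta$, where $\zeta\in H^6(F;\F)$ is given by the functional $Sq^4$ of the first map.

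Dually, for $y\in H^6(F;\F)$, the number $\langle\zeta y,[F]\rangle$ is the coefficient of $c_5\mathbf U$ in $Sq^4(y\mathbf U)$, where $\mathbf U$ is the Thom class of $12-TF$ over $\widehat F$. The space $H^{10}(\widehat F;\F)$ has basis $c_2c_3,c_5$. Its decomposable elements are the multiples of $c_2c_3$, since $c_1c_4=0$ on $\widehat F$. Modulo decomposables, $Sq^4c_3=c_5$ and $Sq^4(c_1c_2)=0$, and the Thom class contributes nothing. Thus $\zeta c_3\neq0$ and $\zeta c_1c_2=0$, that is $\zeta=c_1c_2$. The leading term of ${\rm tr}\,\xi$ is therefore $\nu^2u^2x_4$.

The image of $\xi$ in $KO(F)$ is a torsion element of filtration at least $6$. Since $H^8(F;\Z)$ is torsion free, it has filtration at least $10$. Its transfer has filtration $12$, because ${\rm tr}$ vanishes on $H^{10}(F;\F)$. Being torsion, this transfer vanishes. So $\varpi_!(1)=1$ in $KO(M')$, and $\mathbf n(\varpi)\in[M',C]$.
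\end{proof}

\begin{proof}[Proof of theorem \ref{lg}]
Since $\tilde\varphi$ is homotopic to the identity, $\mathbf n(\varphi)$ pulls back to zero on $F$. By the transfer, it is a $2$-primary torsion element. By proposition \ref{ko}, it belongs to $[M',C]$. Its image in $H^6(M';\F)$ vanishes on $F$, so it is $0$ or $u^2x_4$.

In the first case, $\mathbf n(\varphi)=0$ by lemma \ref{coker}. In the second case,
$$\mathbf n(\varpi\circ\varphi)=\mathbf n(\varpi)+(\varpi^*)^{-1}\mathbf n(\varphi)=0$$
by lemmas \ref{coker} and \ref{pinch}. The Whitehead group of $\Z/2$ and the oriented surgery group $L_{13}(\Z/2)$ vanish \cite[\S13A]{Wa}. By the surgery exact sequence, $\varphi$ or $\varpi\circ\varphi$ is homotopic to a diffeomorphism $M\to M'$. One of its lifts to $F$ acts trivially on cohomology, and it conjugates $\sigma$ to $\sigma'$.

Its product with the identity of $B$ conjugates $c_B\times\sigma$ to $c_B\times\sigma'$. If $\R B\neq\emptyset$, these two real $F$-bundles have different types. By proposition \ref{closed}, they are not in the same deformation class.
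\end{proof}

\end{document}
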